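\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hard}{\mathcal{H}}
\newcommand{\soft}{\mathcal{S}}
\newcommand{\wit}{\mathcal{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Attr}{\operatorname{Attr}}
\newcommand{\Cut}{\operatorname{Cut}}

\title{Control Improvisation over Infinite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Control improvisation asks for a randomized generator that obeys a hard constraint, meets soft constraints with prescribed probabilities, and is hard to predict. Its theory has so far been confined to finite words. We develop it for infinite words produced in interaction with an adversary, requiring that the first $j$ moves never have probability above $c\rho^j$, and we locate the exact boundary of decidability. With at most two soft constraints and $\omega$-regular specifications, realizability is characterized by five inequalities, and improvisers can be constructed whenever they exist. Realizability is then decidable in polynomial time for deterministic safety and B\"uchi automata, and is $\mathsf{2EXPTIME}$-complete for LTL, like ordinary reactive synthesis. With three soft constraints it is undecidable, even for deterministic safety automata. Without an adversary, it is decidable for any number of soft constraints.
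\end{abstract}

\section{Introduction}

A patrolling robot should keep to its mission forever, respond to whatever its environment does, and remain unpredictable throughout. A protocol fuzzer has similar needs. Fremont, Donz\'e and Seshia \cite{ci} introduced \emph{control improvisation} to express such requirements through hard, soft and randomness constraints, and studied it for words of bounded length. They proposed extending it to multiple soft constraints, to adversarial environments, and to infinite words with specifications in linear temporal logic (LTL).

Fremont and Seshia \cite{rci} solved the adversarial problem for one soft constraint in a finite window. They remarked that the right randomness requirement for infinite plays was unclear. Later work added stochastic environments \cite{erci} and costs and labels \cite{lqci}, again over a finite horizon, and the latter paper lists infinite traces as future work. To our knowledge the infinite case has remained open, even with a single soft constraint.

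This paper treats all three extensions together. Its contributions are:
\begin{itemize}
\item A definition of improvisation over infinite words, based on a guaranteed min-entropy rate (Sec.~\ref{sec:def}).
\item Exact conditions for realizability with Borel specifications, for one soft constraint against an adversary and for any number without one (Sec.~\ref{sec:exist}).
\item An algorithm that evaluates these conditions and builds improvisers for all $\omega$-regular specifications, with optimal complexity for LTL (Sec.~\ref{sec:automata}).
\item A characterization and an algorithm for two soft constraints against an adversary (Sec.~\ref{sec:two}). These appear to be new even in a finite window.
\item A proof that three soft constraints make the problem undecidable (Sec.~\ref{sec:three}).
\end{itemize}

Several lines of work are related. Entropy maximization under temporal logic constraints has been studied without an adversary \cite{savas}. Entropy games \cite{asarin,akian} optimize the growth rate of the set of plays. They have no liveness or soft constraints, but our operator $F$ is a special case of theirs. Our flows are realization plans in the sense of \cite{kms}, and our width is an infinite version of that in \cite{rci}. Without an adversary, width is the quantity in Frostman's lemma, and so is connected to the Hausdorff dimension of $\omega$-languages \cite{staiger}. Our algorithm adds a pruning step to Zielonka's recursion \cite{zielonka}, in the spirit of algorithms for energy parity games \cite{cd}.

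Equations over convex sets like those of Sec.~\ref{sec:three} are familiar from multi-objective stochastic games \cite{chen,bf,ashok}. The undecidability proof in \cite{chen} relies on forbidding randomization. Our games have no chance moves and allow arbitrary randomized strategies.

\section{Background and Problem Definition}\label{sec:def}

\subsection{Notation}

An \emph{improviser} and an \emph{adversary} alternately choose symbols from finite alphabets $\Sigma$ and $\Gamma$, the improviser moving first. A \emph{play} is an element of $(\Sigma\Gamma)^\omega$, a \emph{history} is a finite prefix of a play, and $[h]$ is the set of plays extending $h$. A \emph{strategy} maps a player's histories to distributions over symbols. Strategies $\sigma$ for the improviser and $\tau$ for the adversary induce a measure $P_{\sigma,\tau}$ on plays. A randomized adversary is a mixture of deterministic ones, so we take $\tau$ to be deterministic throughout.

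A \emph{specification} $\mathcal X$ represents a Borel set $L(\mathcal X)$ of plays. A parity automaton accepts when the largest priority seen infinitely often is even. Inequalities between vectors or functions are pointwise, and $\supp x$ is the set where $x$ is positive.

\subsection{Motivation: Randomness in the Long Run}

For finite words, the randomness requirement bounds the probability of each word. Read literally, this says little about infinite words. A strategy that tosses one coin at times $1,2,4,8,\dots$ gives every play probability zero, yet is almost always predictable. We therefore bound the probabilities of all \emph{prefixes}, by a quantity that decays with their length. As in \cite{rci}, we impose no lower bounds on probabilities.

\subsection{Problem Definition}

\begin{definition}
An \emph{instance} is a tuple $\mathcal C=(\hard,\soft_1,\dots,\soft_k,\epsilon_1,\dots,\epsilon_k,c,\rho)$ of specifications and rationals $\epsilon_i\in[0,1]$, $c\ge1$ and $\rho\in(0,1]$. Put $I=L(\hard)$ and $A_i=I\cap L(\soft_i)$. A strategy $\sigma$ is \emph{improvising} if the following hold for every adversary $\tau$:
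\begin{description}
\item[Hard constraint:] $P_{\sigma,\tau}(I)=1$.
\item[Soft constraints:] $P_{\sigma,\tau}(A_i)\ge1-\epsilon_i$ for every $i$.
\item[Randomness:] $P_{\sigma,\tau}([h])\le c\rho^j$ for every history $h$ containing $j$ moves of the improviser.
\end{description}
The instance is \emph{realizable} if such a strategy exists. An \emph{improviser for} $\mathcal C$ is a probabilistic algorithm implementing one, with finite expected time per move.
\end{definition}

Thus the first $j$ moves have min-entropy at least $j\log(1/\rho)-\log c$, whatever the adversary does. The non-reactive problem is the case $|\Gamma|=1$.

\medskip\noindent\textit{Running Example.}
Let $\Sigma=\Gamma=\{0,1\}$. The hard constraint says that the improviser plays $1$ infinitely often, and that if the adversary answers a $1$ with a $1$, the next move must be $0$. The single soft constraint says that the first move is $1$. We take $c=1$ and $\rho=2/3$.

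\section{Existence of Improvisers}\label{sec:exist}

It is convenient to work on graphs. An \emph{arena} is a finite directed multigraph without dead ends, with vertex set $V$. Each vertex belongs to one player, and each edge $e$ has a target $e^+$ and a rational weight $\gamma_e>0$. Histories and plays are now finite and infinite paths, and $\beta(h)$ is the product of the weights along $h$. The game of Sec.~\ref{sec:def} is an arena with two vertices, in which the improviser's edges have weight $\rho$ and the adversary's have weight $1$.

\begin{definition}
A \emph{flow} from $v$ is a function $\mu\ge0$ on the histories from $v$ such that
\begin{itemize}
\item $\mu(h)=\sum_e\mu(he)$ when $h$ ends at a vertex of the improviser, and
\item $\mu(he)=\mu(h)$ for each outgoing edge $e$ when $h$ ends at a vertex of the adversary.
\end{itemize}
Its \emph{mass} $|\mu|$ is its value on the empty history, and its \emph{load} at $h$ is $\mu(h)/\beta(h)$. It is \emph{bounded} if all loads are at most $1$.

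An adversary $\tau$ determines a measure $\mu_\tau$ on plays, with $\mu_\tau([h])=\mu(h)$ for histories consistent with $\tau$. The flow is \emph{carried by} a set $X$ of plays if every $\mu_\tau$ vanishes outside $X$. The \emph{width} $W_v(X)$ is the supremum of the masses of bounded flows from $v$ carried by $X$. We omit $v$ when it is the initial vertex.
\end{definition}

A flow of positive mass is a multiple of a strategy, namely the one that plays $e$ after $h$ with probability $\mu(he)/\mu(h)$. The randomness requirement says exactly that the flow of mass $1/c$ of the strategy is bounded.

\begin{lemma}\label{lem:flows}
Let $X$ be Borel.
\begin{enumerate}
\item[(a)] \emph{(Extraction.)} If $\mu_\tau(X)\ge a\ge0$ for every $\tau$, there is a flow $\alpha\le\mu$ of mass $a$ carried by $X$.
\item[(b)] \emph{(Augmentation.)} If $\mu,\nu$ are bounded flows and $|\mu|\le|\nu|$, there is a flow $\delta\le\nu$ of mass $|\nu|-|\mu|$ such that $\mu+\delta$ is bounded.
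\item[(c)] The supremum defining $W_v(X)$ is attained.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $g\ge0$ satisfies $g(h)\le\sum_eg(he)$ at the improviser's turns and $g(h)\le g(he)$ at the adversary's. Start with any mass that is at most the value of $g$ on the empty history, and always split it in proportion to the numbers $g(he)$. This gives a flow that is at most $g$.

For (a), let $g(h)$ be the infimum of $\mu_\tau(X\cap[h])$ over adversaries consistent with $h$. The required inequalities hold because the adversary can act independently after different histories. The resulting flow satisfies $\alpha_\tau([h])\le\mu_\tau(X\cap[h])$ for all $h$, so $\alpha_\tau$ vanishes outside $X$.

For (b), take $g=\max(\nu-\mu,0)$. Then $\delta\le\nu$ and $\mu+\delta\le\max(\mu,\nu)\le\beta$.

For (c), take bounded flows carried by $X$ whose masses increase to the supremum. Augment the first by the second, the result by the third, and so on. Every increment is carried by $X$, so the increasing limit is too.
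\end{proof}

A \emph{witness} for a vector $(m,a_1,\dots,a_k)$ consists of a bounded flow $\mu$ of mass $m$ carried by $I$, and flows $\alpha_i\le\mu$ of mass $a_i$ carried by $A_i$. Let $\wit_v$ be the set of vectors having a witness from $v$. This set is convex. By extraction,
\begin{equation}\label{eq:witness}
\mathcal C\text{ is realizable}\iff \tfrac1c\,(1,\,1-\epsilon_1,\dots,1-\epsilon_k)\in\wit_{v_0},
\end{equation}
where $v_0$ is the initial vertex.

\begin{theorem}\label{thm:one}
An instance with $k=1$ is realizable iff $W(I)\ge1/c$ and $W(A_1)\ge(1-\epsilon_1)/c$.
\end{theorem}
\begin{proof}
Necessity follows from \eqref{eq:witness}. Conversely, take a bounded flow of mass $(1-\epsilon_1)/c$ carried by $A_1$, and augment it using one of mass $1/c$ carried by $I$.
\end{proof}

Without an adversary, the same idea handles any $k$. For $b\in\{0,1\}^k$, let $I_b$ be the set of plays in $I$ that lie in $A_i$ exactly when $b_i=1$.

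\begin{theorem}\label{thm:nonreactive}
An instance with $|\Gamma|=1$ is realizable iff there are numbers $x_b\ge0$ such that
\[
\sum_bx_b=\frac1c,\qquad \sum_{b:\,b_i=1}x_b\ge\frac{1-\epsilon_i}c\ \text{ for all }i,\qquad \sum_{b\in B}x_b\le W\Big(\bigcup_{b\in B}I_b\Big)\ \text{ for all }B\subseteq\{0,1\}^k .
\]
\end{theorem}
\begin{proof}
Flows are now simply measures. For necessity, take $x_b=\mu(I_b)$ and restrict $\mu$ to each union.

For sufficiency we use Edmonds' greedy argument \cite{edmonds}. Order the sets $I_b$ arbitrarily, and let $U_j$ be the union of the first $j$. Successive augmentation gives a bounded flow whose first $j$ increments are carried by $U_j$ and have total mass $W(U_j)$. By maximality, the $(j+1)$-st increment puts no mass on $U_j$.

Given weights $y_b\ge0$, choose the order so that they decrease. Summation by parts shows that this flow has $\sum_by_b\mu(I_b)\ge\sum_by_bx_b$. By separation, $x$ is dominated by a convex combination of the finitely many greedy vectors. Scaling down the increments attains $x$ exactly.
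\end{proof}

\section{Automata and Temporal Logic Specifications}\label{sec:automata}

We now compute widths. Taking the product of the game with deterministic parity automata, and keeping the reachable part, we may assume that each relevant set $X$ of plays is a parity condition on an arena. In particular, membership in $X$ does not depend on any finite prefix. For $x\in\R_{\ge0}^V$ define
\[
F(x)_v=\sum_e\gamma_ex_{e^+}\ \text{ at the improviser's vertices},\qquad F(x)_v=\min_e\gamma_ex_{e^+}\ \text{ at the adversary's},
\]
where $e$ ranges over the edges leaving $v$. The condition $x\le F(x)$ is a system of linear inequalities, and its solutions are closed under pointwise maximum.

Write $W=(W_v(X))_v$ and $Z(X)=\supp W$. If $\mu$ is bounded and carried by $X$, then so is its continuation $\mu(h\,\cdot)/\beta(h)$ after any history $h$. Hence $W\le1$ and $W\le F(W)$, and $\mu$ vanishes on histories that leave $Z(X)$.

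The inequalities $x\le F(x)$ ignore the acceptance condition. We will see that the acceptance condition affects $W$ only through the set $Z(X)$.

\subsection{Tight Plays}

Let $x\le F(x)$. An edge $e$ leaving $v$ is \emph{$x$-tight} if $v,e^+\in\supp x$ and equality holds at that step. This means $x_v=F(x)_v$ if $v$ belongs to the improviser, and $x_v=\gamma_ex_{e^+}$ otherwise. The remaining edges within $\supp x$ are \emph{slack}. Fix a rational $\kappa\in(0,1)$ such that, on every slack edge, the left side of this equation is at most $1-\kappa$ times the right side.

The \emph{proportional strategy} plays $e$ from $v$ with probability $\gamma_ex_{e^+}/F(x)_v$. It stays in $\supp x$. Under this strategy, the ratio of the load to the current value of $x$ is unchanged by a tight edge, and is multiplied by at most $1-\kappa$ on a slack edge.

\begin{lemma}\label{lem:tight}
Let $x\le F(x)$ and $Z(X)\subseteq\supp x$. Let $\alpha$ be any bounded flow and $\tau$ any adversary. Then $\alpha_\tau$-almost every play that is eventually $x$-tight and visits $Z(X)$ infinitely often belongs to $X$.
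\end{lemma}
\begin{proof}
By passing to the continuation after each of the countably many histories, it suffices to treat plays that are tight from the start. For $v\in\supp x$, let $B_v$ be the set of tight plays from $v$ that visit $Z(X)$ infinitely often and are not in $X$. Let $\xi^v$ be the proportional flow of mass $x_v$ from $v$, and let $x_{\min}$ be the least positive entry of $x$.

On a tight history $h$ ending at $u$ we have $\xi^v(h)=\beta(h)x_u$. So every bounded flow is at most $\xi^v/x_{\min}$ on tight histories. The corresponding measures then satisfy the same inequality on sets of tight plays.

Suppose $\alpha_\tau(B_v)>0$, so that $\xi^v_\tau(B_v)>0$. Fix $\eta>0$. By L\'evy's zero--one law, some tight history ending in a vertex $u\in Z(X)$ gives $B_v$ conditional probability above $1-\eta$. If $\tau'$ is the continuation of $\tau$, then $\xi^u_{\tau'}(B_u)>(1-\eta)x_u$.

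Let $\nu$ be a bounded flow from $u$ of mass $W_u$ carried by $X$. It never leaves $Z(X)\subseteq\supp x$. So $\nu_{\tau'}$-almost every play is of one of two kinds:
\begin{itemize}
\item it is tight and in $X$; or
\item it extends a tight history after which no move consistent with $\tau'$ is tight.
\end{itemize}
Both sets of plays are disjoint from $B_u$, and the $\nu_{\tau'}$-measure of each is at most $1/x_{\min}$ times its $\xi^u_{\tau'}$-measure. Hence $W_u\le\eta x_u/x_{\min}$. As $Z(X)$ is finite, this is false for small $\eta$.
\end{proof}

\begin{lemma}\label{lem:boost}
Let $x\in[0,1]^V$ satisfy $x\le F(x)$ and $\supp x=Z(X)$. From every $v$ there is a flow of mass $x_v$, carried by $X$, whose load at each history is at most the value of $x$ at its last vertex. Consequently $W$ is the greatest $x\in[0,1]^V$ with $x\le F(x)$ that vanishes outside $Z(X)$.
\end{lemma}
\begin{proof}
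For each $u\in Z(X)$ fix a bounded flow from $u$ carried by $X$, all of the same mass $\delta>0$. Choose $N$ with $(1-\kappa)^N\le\delta x_{\min}$. Play the proportional strategy until $N$ slack edges have been used. The load is then at most $\delta x_{\min}$. Continue with the appropriate multiple of the fixed flow from the current vertex, which keeps all later loads at most $x_{\min}$.

Plays that switch lie in $X$ almost surely. Plays that never switch are eventually tight and stay in $Z(X)$, so Lemma~\ref{lem:tight} applies to them. The last claim follows because $W$ itself satisfies the constraints.
\end{proof}

If $x$ is rational and the fixed flows come from finite-state strategies with rational probabilities, then so does the flow just constructed.

\subsection{Vertices of Positive Width}

\begin{lemma}\label{lem:positive}
For an arena $G$ with $d$ priorities, $Z(X)$ can be computed in time $|G|^{O(d)}$, where $|G|$ includes the bit lengths of the weights. For each $v\in Z(X)$ one can also compute a finite-state strategy with rational probabilities, and a positive rational mass at which its flow is bounded and carried by $X$.
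\end{lemma}
\begin{proof}
Write $Z_G$ for $Z(X)$ in $G$. Let $\Attr_{\rm imp}(T)$ and $\Attr_{\rm adv}(T)$ be the sets of vertices from which the respective player can force a visit to $T$. We use two facts.

(i) If $L\cap Z_G=\emptyset$, then $Z_G=Z_{G-\Attr_{\rm adv}(L)}$. Indeed, $W\le F(W)$ shows that the attractor misses $Z_G$, so bounded flows carried by $X$ avoid it. Also, the adversary keeps all its edges in the remaining arena.

(ii) Let $G'=G-\Attr_{\rm imp}(T)$. The improviser keeps all its edges in $G'$, so flows restrict to $G'$, and $Z_G\cap G'\subseteq Z_{G'}$. If moreover $T\subseteq Z_G$, then $Z_G=\Attr_{\rm imp}(T)\cup Z_{G'}$. Indeed, a sufficiently small mass can be sent along an attractor strategy and then continued from $T$. Likewise, a sufficiently small multiple of a flow in $G'$ can be continued in this way if the adversary leaves $G'$.

Let $D$ be the set of vertices of largest priority. We distinguish two cases.

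\emph{The largest priority is odd.} Let $G'=G-\Attr_{\rm adv}(D)$ and compute $T=Z_{G'}$ recursively. The adversary cannot leave $G'$, so $T\subseteq Z_G$. If $T\neq\emptyset$, apply (ii) and recurse on the smaller arena.

If $T=\emptyset$, we claim that $Z_G=\emptyset$. Suppose a bounded flow $\mu$ of positive mass is carried by $X$. After any history with $\mu(h)>0$, the adversary can force a visit to $D$ with conditional probability arbitrarily close to $1$. Otherwise, extraction gives a bounded flow of positive mass carried by the plays of $X$ that avoid $D$. Such a flow avoids $\Attr_{\rm adv}(D)$, contradicting $T=\emptyset$. The adversary can therefore play successive finite, nonempty phases, the $j$-th of which visits $D$ except with probability $2^{-j-1}$. Then $D$ is visited infinitely often with probability at least $1/2$, a contradiction.

\emph{The largest priority is even.} Compute by linear programming the greatest $x\in[0,1]^V$ with $x\le F(x)$. Since $W\le x$, the set $L=\{v:x_v=0\}$ misses $Z_G$. If $L$ is empty, let $G'=G-\Attr_{\rm imp}(D)$ and instead take $L=G'\setminus Z_{G'}$, computed recursively. This set also misses $Z_G$, by (ii). If either step gives a nonempty $L$, apply (i) and recurse on the smaller arena.

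Otherwise we claim that $Z_G=V$. Form $G''$ by turning each vertex of $\Attr_{\rm imp}(D)$ into an accepting sink with one loop of weight $1$. We still have $x\le F(x)$ in $G''$, and $Z_{G''}=V$ by (ii). Now play in $G$ as follows. Inside $\Attr_{\rm imp}(D)$, use the proportional strategy. On each entry to $G'$, start afresh the strategy that Lemma~\ref{lem:boost} gives for $G''$, and follow it until $G'$ is left.

Starting with mass $x_v$, the load never exceeds $x$. Plays that eventually stay in $G'$ lie in $X$ almost surely. Each visit to the attractor leads to $D$ within $|V|$ steps with probability bounded away from zero. So almost every other play visits $D$ infinitely often, and lies in $X$.

In both cases, at most $|V|$ calls with fewer priorities are made in total. This gives the time bound. All the strategies used are effective compositions of finite-state strategies with rational probabilities.
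\end{proof}

\begin{theorem}\label{thm:width}
Widths of parity conditions are rational, can be computed in time $|G|^{O(d)}$, and are attained by computable finite-state strategies. Hence for $\omega$-regular specifications we can decide realizability and construct improvisers when $k\le1$, and for every $k$ when $|\Gamma|=1$.
\end{theorem}
\begin{proof}
Compute $Z(X)$ by Lemma~\ref{lem:positive}, solve the linear program of Lemma~\ref{lem:boost}, and use the strategy constructed there. Then apply Theorem~\ref{thm:one} or~\ref{thm:nonreactive}. Augmentation and rational linear combinations preserve the property that $\mu(h)$ is a rational number computable from $h$. A flow with this property can be sampled in finite expected time per move.
\end{proof}

\noindent\textit{Running Example.}
Let $x$ and $y$ be the widths of $I$ when the next move is free and when it is forced. The constraints reduce to $x\le1$, $x\le\rho(x+y)$ and $y\le\rho x$. For $\rho=2/3$ the greatest solution is $x=1$, $y=2/3$. The proportional strategy plays $1$ with probability $2/5$ when it is free to, and so satisfies the hard constraint. Since $W(A_1)=\rho y=4/9$, the instance is realizable iff $\epsilon_1\ge5/9$. If instead $\rho<(\sqrt5-1)/2$, no value of $c$ makes it realizable.

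\section{Two Soft Constraints}\label{sec:two}

Let $k=2$. Write $W^I,W^1,W^2,W^{12}\in[0,1]^V$ for the widths of $I$, $A_1$, $A_2$ and $A_1\cap A_2$. These four numbers do not determine realizability, but one more does. Let $z$ be the greatest nonnegative solution of
\begin{equation}\label{eq:z}
z\le F(z),\qquad z\le W^1+W^2,\qquad z\le W^I+W^{12}.
\end{equation}
The vector $z^0=\max(W^1,W^2)+W^{12}$ satisfies \eqref{eq:z}. So $z^0\le z$, and both have support $Z(A_1)\cup Z(A_2)$.

\begin{theorem}\label{thm:two}
An instance with two soft constraints and $\omega$-regular specifications is realizable iff, at the initial vertex,
\begin{gather*}
cW^I\ge1,\qquad cW^1\ge1-\epsilon_1,\qquad cW^2\ge1-\epsilon_2,\\
cW^{12}\ge1-\epsilon_1-\epsilon_2,\qquad cz\ge2-\epsilon_1-\epsilon_2 .
\end{gather*}
In that case an improviser can be constructed.
\end{theorem}

We need two lemmas. For a tuple $w=(w_I,w_1,w_2,w_{12},s)\ge0$, let
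\[
\Pi(w)=\{(m,a_1,a_2):\ 0\le a_i\le m\le w_I,\ \ a_i\le w_i,\ \ a_1+a_2-m\le w_{12},\ \ a_1+a_2\le s\}.
\]
Call $w$ \emph{consistent} if $w_{12}\le w_i\le w_I$ for $i=1,2$ and
\[
\max(w_1,w_2)+w_{12}\le s\le\min(w_1+w_2,\;w_I+w_{12}).
\]
Consistent tuples form a convex cone.

\begin{lemma}\label{lem:split}
If the tuples $w^e$ are consistent and $w\le\sum_e\gamma_ew^e$, then $\Pi(w)\subseteq\sum_e\gamma_e\Pi(w^e)$.
\end{lemma}
\begin{proof}
As $\Pi$ is monotone, we may assume $w=\sum_e\gamma_ew^e$, so that $w$ is consistent. Over the polygon $0\le a_i\le w_i$, $a_1+a_2\le s$, the coordinate $m$ ranges from $\max(a_1,a_2,a_1+a_2-w_{12})$ to $w_I$. This interval is nonempty by consistency. Divide the polygon into the three regions on which the lower endpoint is linear. Listing their vertices shows that $\Pi(w)$ is the convex hull of the points
\begin{equation}\label{eq:vertices}
(0,0,0),\quad(w_{12},w_{12},w_{12}),\quad(w_1,w_1,0),\quad(w_1,w_1,w_{12}),\quad(s-w_{12},\,w_1,\,s-w_1),
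\end{equation}
their counterparts with indices $1$ and $2$ exchanged, and all of these with $m$ replaced by $w_I$. Each of these points is a linear function of $w$, which proves the claim.
\end{proof}

Write $\Pi_v(s)=\Pi(W^I_v,W^1_v,W^2_v,W^{12}_v,s)$. This tuple is consistent whenever $z^0_v\le s\le z_v$.

\begin{lemma}\label{lem:base}
$\Pi_v(z_v^0)\subseteq\wit_v$, and witnesses for its rational points can be computed.
\end{lemma}
\begin{proof}
Let $w$ be the tuple in question. By symmetry assume $w_1\ge w_2$, so that $s=w_1+w_{12}$. Start from a bounded flow of mass $w_{12}$ carried by $A_1\cap A_2$, which witnesses $(w_{12},w_{12},w_{12})$.

Augmenting it by a maximal flow for $A_1$ gives $(w_1,w_1,w_{12})$. Augmenting it instead by a maximal flow for $A_2$ gives $(w_2,w_{12},w_2)$. Augmenting the latter by a maximal flow for $A_1$ gives $(w_1,\,w_{12}+w_1-w_2,\,w_2)$.

Any $a_i$ can be lowered by scaling $\alpha_i$, and $m$ can be raised to $w_I$ by one more augmentation. Together with the zero flow, this covers all the points listed in the proof of Lemma~\ref{lem:split}. Convexity of $\wit_v$ finishes the proof.
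\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By \eqref{eq:witness}, it suffices to show $\wit_v=\Pi_v(z_v)$, with computable witnesses for rational points.

Take a witness for $(m,a_1,a_2)$. Clearly $a_i\le m\le W_v^I$ and $a_i\le W_v^i$. Every adversary has $\mu_\tau(A_1\cap A_2)\ge a_1+a_2-m$, so extraction gives $a_1+a_2-m\le W_v^{12}$. Let $y_v$ be the supremum of $a_1+a_2$ over $\wit_v$. Continuations of witnesses are witnesses, so $y\le F(y)$. Thus $y$ satisfies \eqref{eq:z}, and $y\le z$. This proves $\wit_v\subseteq\Pi_v(z_v)$.

Conversely, take a point of $\Pi_v(z_v)$. We define $\mu,\alpha_1,\alpha_2$ one move at a time. Let $\kappa$ be the slack constant for $z$. We keep a level $\theta$, initially $1$, which is multiplied by $1-\kappa$ at each $z$-slack step. The invariant is that, at a history ending in $u$, the triple of loads lies in
\[
\Pi_u\big(\max(z_u^0,\theta z_u)\big).
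\]
As soon as $\theta z_u\le z^0_u$, we \emph{switch} to a witness from Lemma~\ref{lem:base}. This happens at once if $z_u=0$, and otherwise after at most a fixed number of slack steps.

Before the switch, the invariant can be maintained. Each of the four widths, and $z^0$, satisfies $x\le F(x)$. Moreover $\theta z_u$ is at most the corresponding weighted sum, or weighted value, of $\theta'z$ at the successors, where $\theta'$ is the updated level. At the improviser's vertices we can therefore split the loads by Lemma~\ref{lem:split}, solving a linear program to do so. At the adversary's vertices the invariant is preserved by monotonicity of $\Pi$.

The invariant gives $\alpha_i\le\mu\le\beta$. It remains to check that the flows are carried by the right sets, and only plays that never switch are in question. Such plays are eventually $z$-tight. Since $a_i\le W^i$, the flow $\alpha_i$ stays in $Z(A_i)\subseteq\supp z$ on them. By Lemma~\ref{lem:tight}, it is carried by $A_i$.

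Each such play also stays in $Z(A_1)\cup Z(A_2)$, and so visits one of the two sets infinitely often. Apply Lemma~\ref{lem:tight} to $\mu$, once for each $A_i$. Almost every such play then lies in $A_1\cup A_2\subseteq I$.
\end{proof}

\begin{theorem}\label{thm:complexity}
With at most two soft constraints, realizability is decidable in polynomial time for deterministic parity automata with a bounded number of priorities, and is $\mathsf{2EXPTIME}$-complete for LTL.
\end{theorem}
\begin{proof}
We need four widths and the linear program \eqref{eq:z}. When the number of priorities is bounded, the intersections of the specifications have deterministic parity automata of polynomial size with boundedly many priorities. For LTL, they have such automata with doubly exponentially many states and exponentially many priorities \cite{piterman}. Theorem~\ref{thm:width} gives both upper bounds.

For hardness, take $k=0$ and $c=\rho=1$. By determinacy, the improviser wins almost surely iff it wins surely. This is LTL realizability, which is $\mathsf{2EXPTIME}$-hard \cite{pr,rosner}.
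\end{proof}

\begin{remark}
The proofs allow arbitrary edge weights. The finite-window problem of \cite{rci} is the case where the improviser's last move in the window has weight $\rho$, all other moves have weight $1$, and $c=1$. So that problem remains in polynomial time with two DFA soft constraints.

The fifth inequality is already needed there. Let the improviser choose between a play satisfying neither soft constraint and a position of the adversary. In that position, the adversary offers either one play satisfying both constraints, or two plays satisfying one each. With $\rho=\epsilon_1=\epsilon_2=1/2$, only the fifth inequality fails.
\end{remark}

\section{Three Soft Constraints}\label{sec:three}

\begin{theorem}\label{thm:three}
Realizability with three soft constraints is undecidable, even when all specifications are deterministic safety automata and $\rho=1/|\Sigma|$.
\end{theorem}

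With two soft constraints, the sets $\wit_v$ have facets in only finitely many directions. We show that with three, every rational direction in an open cone is possible. This lets us apply linear maps to convex curves, and so simulate a probabilistic automaton.

We work in $\R^4$ with coordinates $(m,a_1,a_2,a_3)$. Let $\mathbb B_R$ be the ball of radius $R$ about the origin, and let $h_X(n)=\max_{y\in X}n\cdot y$ be the support function of $X$.

\subsection{Systems of Convex Sets}

For $b\in\{0,1\}^3$, let $L_b=\{0\le m\le1,\ 0\le a_i\le b_im\}$. A polytope is \emph{constructible} if it is obtained from the $L_b$ by Minkowski sums, intersections, and scaling by nonnegative rationals. A \emph{system} has finitely many unknown sets. Each has one equation, of one of the forms
\[
X=\bigcap_jX_j,\qquad X=\sum_js_jX_j\ \ \Big(\sum_js_j\le1\Big),\qquad X=sX'+P\ \ (s\le\tfrac12),
\]
where the coefficients are nonnegative rationals and $P$ is constructible.

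\begin{lemma}\label{lem:system}
Every system has a solution in compact convex sets containing $0$ with the following property. Given an unknown $X$ and a rational point $y$, we can compute an instance as in Theorem~\ref{thm:three} that is realizable iff $y\in X$.
\end{lemma}
\begin{proof}
First consider systems with only the first two forms and equations $X=L_b$. Let $\Sigma=\Gamma$ be an alphabet whose size $Q$ is a common denominator of the coefficients and is at least the number of unknowns. Put $\rho=1/Q$. Build an automaton with one state per unknown and a dead state. A round proceeds as follows.
\begin{itemize}
\item At a sum, $s_jQ$ of the improviser's symbols lead to $X_j$ and the rest lead to the dead state. The adversary's symbol is ignored.
\item At an intersection, the adversary's symbol selects $X_j$. The improviser's symbol is ignored.
\item An unknown with $X=L_b$ is a sink.
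\end{itemize}
The hard constraint forbids the dead state. The $i$-th soft constraint forbids sinks with $b_i=0$.

A flow is carried by one of these safety conditions iff it vanishes on the forbidden histories. So witnesses form a compact set in the product topology, and each $\wit_v$ is compact and convex. The dead state has $\wit=\{0\}$, and a sink has $\wit=L_b$, as uniform play shows. Decomposing witnesses by their first round, and using convexity, shows that the sets $\wit_v$ satisfy the equations. The bound $m\le1$ is automatic because the coefficients sum to at most $1$.

If $y\ne0$ and $y\in L_{111}$, take $c=1/m$ and $\epsilon_i=1-a_i/m$ and use \eqref{eq:witness}. Otherwise the answer is known, and we output a fixed instance.

For a general system, induction on the construction of $P$ shows that $\varepsilon P$ is defined by an acyclic system of the restricted kind for all small rational $\varepsilon>0$. Multiply all unknowns, all constants $P$, and $y$ by one such small number. Each equation $X=sX'+\varepsilon P$ then reads $X=sX'+\frac12(2\varepsilon P)$, which is allowed.
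\end{proof}

We will not need uniqueness of solutions: the reduction works for every solution in compact convex sets containing $0$.

\subsection{Constructing Half-Spaces}

\begin{lemma}\label{lem:walls}
There is a nonempty open convex cone $N\subseteq\R^4$ with the following property. Given $R>0$ and finitely many rational polyhedra $H_j$ defined by inequalities $n\cdot y\le r$ with $n\in N$, we can compute a rational point $t$ and constructible polytopes $P_j$ such that
\begin{equation}\label{eq:approx}
t+(H_j\cap\mathbb B_R)\subseteq P_j\subseteq t+H_j .
\end{equation}
\end{lemma}
\begin{proof}
For $S\subseteq\{1,2,3\}$ define $n_S\cdot y=\sum_{i\in S}a_i-(|S|-1)m$, and let $N_1$ be the cone generated by the $n_S$. Call a rational $n\in N_1$ \emph{available} if it is the outer normal of a facet of a full-dimensional constructible polytope.

\emph{Available normals suffice.} Let $g_b=(1,b)$. If $b$ has at least two ones, then $g_b$ maximizes every $n_S$ over $L_b$, and so maximizes every $n\in N_1$. These four vectors $g_b$ form a basis of $\R^4$; let $G$ be the cone they generate.

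Take a polytope with a facet normal to $n\in N_1$. Scale it until it contains a large half-ball centred at a rational point of that facet. Adding multiples of the four sets $L_b$ translates both the half-ball and the supporting hyperplane by any chosen rational vector of $G$. If $t$ is deep enough inside $G$, we can thus obtain \eqref{eq:approx} for any finite family of rational half-spaces with available normals. Intersecting gives \eqref{eq:approx} for polyhedra.

\emph{Each $n_S$ is available.} The face of $\sum_bL_b$ maximizing $n_S$ contains segments in the directions $g_{111}-e_i$ for $i\in S$ and $e_i$ for $i\notin S$. Here $e_i$ is the unit vector of $a_i$. These three directions are independent.

\emph{Crossing.} Suppose $n=n_1+n_2=n_3+n_4$, where the $n_j$ are available and the two pairs span different planes. Then $n$ is available. Indeed, by the first step there are constructible polytopes whose faces maximizing $n$ are two-dimensional, orthogonal to the first and to the second plane respectively. The sum of these faces is three-dimensional.

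\emph{An open cone.} Use the six vectors $p_{ij}=n_S$, for $i\in\{0,1\}$ and $j\in\{0,1,2\}$, where $S$ contains $3$ iff $i=1$, and $S\cap\{1,2\}$ is $\{j\}$ for $j\neq0$ and empty for $j=0$. A combination $\sum x_{ij}p_{ij}$ determines, and is determined by, the row and column sums $(\mathsf r_0,\mathsf r_1;\mathsf c_0,\mathsf c_1,\mathsf c_2)$ of the matrix $(x_{ij})$. We claim that every nonzero integer vector $n$ of such sums with
\begin{equation}\label{eq:region}
0\le\mathsf c_j\le\min(\mathsf r_0,\mathsf r_1)\quad\text{for all }j
\end{equation}
is available. We use induction on $\mathsf r_0+\mathsf r_1$, with three cases.
\begin{itemize}
\item If $\mathsf r_0=\mathsf r_1$ and some $\mathsf c_j$ is zero, then $n$ is a multiple of $p_{0j'}+p_{1j''}=p_{0j''}+p_{1j'}$, where $j',j''$ are the other two columns. Crossing applies.
\item If $\mathsf r_0=\mathsf r_1$ and all $\mathsf c_j$ are positive, then at most one $\mathsf c_j$ equals $\mathsf r_0$. Choose $j$ with $\mathsf c_j$ largest, and put $p=p_{0j}$ and $p'=p_{1j}$.
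\item If $\mathsf r_0<\mathsf r_1$ (the reverse is symmetric), then \eqref{eq:region} forces all $\mathsf c_j$ to be positive. Put $p=p_{11}$ and $p'=p_{12}$.
\end{itemize}
In the last two cases, $n-p$ and $n-p'$ are nonzero and satisfy \eqref{eq:region}, so they are available. The vectors $n,p,p'$ are independent because all $\mathsf c_j$ are positive. Crossing applies to $n=(n-p)+p=(n-p')+p'$.

Let $N$ be the interior of the cone \eqref{eq:region}. It contains $(3,3;2,2,2)$. All the steps above are effective.
\end{proof}

Given such polyhedra $H_j$ and a radius $R$, apply the lemma with radius $R+1$ and define
\[
\Cut(X_1,X_2,\dots)=\bigcap_j\,(sX_j+sP_j),\qquad J=\bigcap_j\,(X_j+H_j),
\]
where $s\in(0,\frac12]$ is rational. A system can express $\Cut$. If all $X_j\subseteq\mathbb B_1$, then \eqref{eq:approx} gives
\begin{equation}\label{eq:cut}
s\big(t+(J\cap\mathbb B_R)\big)\subseteq\Cut(X_1,X_2,\dots)\subseteq s(t+J).
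\end{equation}
So $h_{\Cut}(n)=s\,(h_J(n)+n\cdot t)$ whenever $n$ attains its maximum over $J$ within $\mathbb B_R$.

We always choose $s$ small enough that inputs in $\mathbb B_1$ give an output in $\mathbb B_1$. If one input is the constant $\{0\}$, we can and do arrange this for arbitrary values of the other inputs.

A \emph{frame} is a pair of linearly independent rational vectors in $N$.

\begin{lemma}\label{lem:transport}
For any frames $(u_1,u_2)$ and $(v_1,v_2)$, there is an operation $T$, expressible in a system, such that for all compact convex $X$ with $0\in X\subseteq\mathbb B_1$ and all $p_1,p_2\ge0$,
\[
h_{T(X)}(p_1v_1+p_2v_2)=\lambda\,h_X(p_1u_1+p_2u_2)+\ell(p_1,p_2).
\]
Here $\ell$ is a rational linear form and $\lambda>0$ is rational. By scaling, $\lambda$ may be any sufficiently small positive rational, and the outputs of $T$ on arbitrary inputs may be confined to any given ball about the origin.
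\end{lemma}
\begin{proof}
Suppose first that $u_1,u_2,v_1,v_2$ is a basis. Choose a rational $\Lambda$ so large that $\omega_j=\Lambda v_j-u_j\in N$ for $j=1,2$. Let $T(X)=\Cut(X,\{0\})$, with
\[
H_1=\{u_1\cdot y\le0,\ u_2\cdot y\le0\},\qquad H_2=\{\omega_1\cdot y\le0,\ \omega_2\cdot y\le0\}.
\]
In the coordinates given by $u_1,u_2,\omega_1,\omega_2$, the set $J$ is a product. One factor is the downward closure of the projection of $X$, and the other is the negative quadrant. The maximum of $p_1(u_1+\omega_1)+p_2(u_2+\omega_2)$ over $J$ is therefore $h_X(p_1u_1+p_2u_2)$. It is attained at a point where both $\omega_j$ vanish, at bounded distance from the origin. Now apply \eqref{eq:cut} with $R$ large.

In general, compose two such operations through a third frame that forms a basis with each of the given ones. Such a frame exists because $N$ is open.
\end{proof}

\subsection{The Reduction}

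\begin{proof}[Proof of Theorem~\ref{thm:three}]
We reduce from the following undecidable problem \cite{paz,bc}. We are given rational stochastic matrices $M_0,M_1$ on a finite state set, an initial state $q_0$, rational final weights $f_q\in[0,1]$, and a rational cutpoint $\varphi\in[0,1]$. For a word $w=i_1\cdots i_j$ put $\Pr_q(w)=(M_{i_1}\cdots M_{i_j}f)_q$. The question is whether $\Pr_{q_0}(w)>\varphi$ for some $w$. We add an isolated absorbing state $*$ with $f_*=\varphi$.

Fix a frame $(u_1,u_2)$. For $p\in\R^2_{\ge0}$, abbreviate $h_X(p_1u_1+p_2u_2)$ to $h_X(p)$, and write $y_j=u_j\cdot y$. Define
\[
B_0(p_1,p_2)=(p_1+2p_2,\;p_2),\qquad B_1(p_1,p_2)=(p_1,\;2p_1+p_2).
\]
The positive quadrant is the union of its images under $B_0$ and $B_1$ and the \emph{middle cone} between $(2,1)$ and $(1,2)$. Put $B_w=B_{i_1}\cdots B_{i_j}$ and $p_w=B_w(1,1)$.

\medskip\noindent\emph{Step 1: one set records all acceptance probabilities.}
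By Lemma~\ref{lem:transport} there are operations $T_0,T_1$ such that $h_{T_i(X)}(B_ip)$ equals a common positive multiple of $h_X(p)$ plus a linear form. We make their outputs lie in $\mathbb B_1$ and satisfy $|y_1|,|y_2|\le1/100$. For each state $q$ introduce an unknown
\[
X_q=\Cut\Big(T_0\big(\textstyle\sum_{q'}M_0(q,q')X_{q'}\big),\ T_1\big(\sum_{q'}M_1(q,q')X_{q'}\big),\ \{0\}\Big),
\]
where the three polyhedra are
\[
\{y_1\le0,\ 2y_1+y_2\le-4\},\qquad\{y_2\le0,\ y_1+2y_2\le-4\},\qquad\{y_1+y_2\le-3-f_q/10\}.
\]
We use the same $s$ and $t$ for all $q$. In every solution $X_q\subseteq\mathbb B_1$, so the formulas for $\Cut$ and $T_i$ apply.

The set $J$ is a cylinder over a planar set. For $p$ in the image of $B_0$, the maximum over the first of its three constraints is attained near $(0,-4)$. The other two constraints hold strictly there, so this is also the maximum over $J$. The same applies to $B_1$ near $(-4,0)$.

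Now take the maximizer for $p=(2,1)$ and move it in direction $(-1,2)$ until the third constraint is tight. The resulting point is near $(-1+f_q/10,\,-2-f_q/5)$, and satisfies the second constraint strictly. It maximizes both $(2,1)$ and $(1,1)$ over $J$. A symmetric point maximizes both $(1,1)$ and $(1,2)$.

Writing $h_q=h_{X_q}$, we conclude that $h_q$ is linear on each of the two halves into which $(1,1)$ divides the middle cone, and that
\begin{equation}\label{eq:rec}
h_q(B_ip)=\lambda\sum_{q'}M_i(q,q')\,h_{q'}(p)+\ell_i(p),\qquad h_q(1,1)=r_0-r_1f_q .
\end{equation}
Here $0<\lambda<1$ and $r_1>0$. The numbers $\lambda,r_0,r_1$ and the linear forms $\ell_i$ are rational, computable, and independent of $q$.

Let $\Delta_q=h_q-h_*$. Since the $M_i$ are stochastic, $\Delta_q(B_ip)=\lambda\sum_{q'}M_i(q,q')\Delta_{q'}(p)$. As $B_0$ fixes $(1,0)$ and $B_1$ fixes $(0,1)$, every $\Delta_q$ vanishes at these two points. Hence it also vanishes at $(2,1)=B_0(0,1)$ and $(1,2)=B_1(1,0)$.

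Let $\psi\ge0$ be linear on each half of the middle cone, equal to $1$ at $(1,1)$ and to $0$ at $(2,1)$ and $(1,2)$. For $p$ in the middle cone we obtain
\[
\Delta_q(B_wp)=\lambda^{|w|}\,r_1\,\big(\varphi-\Pr\nolimits_q(w)\big)\,\psi(p).
\]
Any point of the quadrant that is not of this form equals $B_wp'$ for arbitrarily long $w$, with $\|p'\|_1$ at most its own $\ell_1$ norm. So $\Delta_q$ vanishes there. Therefore:
\begin{itemize}
\item if no word exceeds the cutpoint, then $h_{q_0}\ge h_*$ on the whole quadrant;
\item if $w$ exceeds the cutpoint, then $h_{q_0}(p_w)<h_*(p_w)$.
\end{itemize}

\medskip\noindent\emph{Step 2: comparing with the cutpoint.}
Let $K_q$ be the downward closure of the projection of $X_q$ to the $(y_1,y_2)$ plane. Let $g$ be the support function of $K_{q_0}\cap K_*$ on the quadrant. Then $g\le h_*$. If no word exceeds the cutpoint, $K_*\subseteq K_{q_0}$ and $g=h_*$. Otherwise $g(p_w)<h_*(p_w)$ for some $w$.

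Put $X_\cap=\Cut(X_{q_0},X_*)$, with both polyhedra equal to $\{y_1\le0,\ y_2\le0\}$. If a square contains both projections, every point of $K_{q_0}\cap K_*$ is dominated by a point of $K_{q_0}\cap K_*$ in that square. So \eqref{eq:cut} shows that $h_{X_\cap}$ is a positive multiple of $g$ plus a linear form.

\medskip\noindent\emph{Step 3: summing over all words.}
Use Lemma~\ref{lem:transport} in the opposite direction to get operations $T'_0,T'_1$ with outputs in $\mathbb B_1$, such that $h_{T_i'(X)}(p)$ is a common small multiple of $h_X(B_ip)$ plus a linear form. Introduce the unknown
\[
Y=\tfrac13\big(X_\cap+T_0'(Y)+T_1'(Y)\big).
\]
Then $Y\subseteq\mathbb B_1$. For known rationals $r_2>0$ and $0<\lambda'<1/4$, and a known rational linear form $\ell$,
\[
h_Y(p)=r_2\,g(p)+\ell(p)+\lambda'\big(h_Y(B_0p)+h_Y(B_1p)\big).
\]
We have $\sum_{|w|=j}p_w=4^j(1,1)$, so iterating this identity leaves a remainder $O((4\lambda')^j)$. Hence
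\[
h_Y(1,1)=\sum_w\lambda'^{\,|w|}\big(r_2\,g(p_w)+\ell(p_w)\big)\ \le\ S:=\sum_w\lambda'^{\,|w|}\big(r_2\,h_*(p_w)+\ell(p_w)\big),
\]
with equality iff no word exceeds the cutpoint.

The number $S$ is a computable rational. Indeed, by \eqref{eq:rec} the sums $G_j=\sum_{|w|=j}h_*(p_w)$ satisfy
\[
G_0=r_0-r_1\varphi,\qquad G_{j+1}=2\lambda G_j+4^j(\ell_0+\ell_1)(1,1).
\]
So their generating function is a known rational function, and its series converges at $\lambda'$.

Finally, choose a rational point $y^*$ with $y_1^*+y_2^*=S$. Let $X=\Cut(Y)$ with the single polyhedron $\{y_1+y_2\le0\}$ and radius $R\ge\|y^*\|$. By \eqref{eq:cut}, $s(t+y^*)\in X$ iff $h_Y(1,1)\ge S$. Lemma~\ref{lem:system} turns this into an instance that is realizable iff no word exceeds the cutpoint.
\end{proof}

\begin{remark}
The theorem also holds for LTL. Let the improviser announce the current automaton state along with each symbol, let the hard constraint require the announcements to be correct, and keep $\rho=1/Q$.
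\end{remark}

\section{Conclusion}

We extended control improvisation to infinite words and classified realizability by the number of soft constraints, as summarized in Table~\ref{tab}. With up to two, a guaranteed rate of unpredictability can be added to LTL synthesis without changing its complexity class. With three, the presence of an adversary makes the problem undecidable.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
 & $k\le2$ & $k\ge3$\\\hline
No adversary, $\omega$-regular specifications & decidable & decidable\\
Deterministic automata, boundedly many priorities & polynomial time & undecidable\\
LTL & $\mathsf{2EXPTIME}$-complete & undecidable
\end{tabular}
\caption{Realizability with $k$ soft constraints. In the decidable cases, an improviser can be constructed whenever one exists.}\label{tab}
\end{table}

Our complexity bounds concern realizability; we have not bounded the size of the improvisers. The undecidability proof uses exact thresholds, so an approximate version of the problem may be solvable for every $k$. It would also be interesting to match the quasipolynomial bounds known for parity games, and to treat stochastic or partially observed environments.

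\end{document}
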